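\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}\def\LL{\mathbb L}
\def\C{\mathscr C}\def\F{\mathscr F}\def\G{\mathscr G}\def\B{\mathscr B}\def\L{\mathscr L}
\def\PP{\mathscr P}\def\I{\mathcal I}\def\sA{\mathsf A}\def\sB{\mathsf B}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}\def\nn{\nabla}\def\si{\sigma}
\def\<{\langle}\def\>{\rangle}\def\rs{\rightsquigarrow}
\allowdisplaybreaks

\title{\bf Bismut Formula for SDEs with Distribution-Path Dependent Noise: Sharp H\"older Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lions derivative, in the initial distribution, of $\E f(X_T)$ for non-degenerate SDEs with $C^1$ coefficients and memory of length $r_0$. The noise may depend both on the segment $X_t$ and on its law. For $T>r_0$ we prove a Bismut formula, in the form of a limit of explicit weighted expectations with no derivative of $f$, for every bounded $\alpha$-H\"older function $f$ on the path space with $\alpha>1/2$. If the noise depends on the path but not on the law, $\alpha>2^{-n}$ suffices when $T>nr_0$. Both exponents are optimal, and differentiability can fail at the endpoints. If the noise depends only on the current state, the formula holds with a single weight for all bounded measurable $f$. For noise independent of the law, we also make the remainder of the asymptotic Bismut formula doubly exponentially small. All results hold on the $L^p$-Wasserstein space for every $p>1$.
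\end{abstract}

\section{Introduction}

A Bismut formula \cite{Bis,EL} expresses the derivative of $\E f(X_T)$ in the initial data without differentiating $f$, and so measures the smoothing produced by the noise. Such formulas were obtained in \cite{BWY} for equations with memory and in \cite{RW} for the Lions derivative of McKean--Vlasov SDEs. Bao, Ren and Wang \cite{BRW} combined the two settings. For non-degenerate noise and initial laws with a moment of order $p\ge2$, they proved a Bismut formula for bounded continuous $f$ when the noise depends only on the current state \cite[Theorems 6.2 and 6.4]{BRW}. Bounded measurable $f$ were not reached, see \cite[Remark 6.1]{BRW}. For path dependent noise, following Kulik and Scheutzow \cite{KS}, they obtained an asymptotic formula \cite[Theorem 7.1]{BRW}. It requires $f\in C^1$ and contains a term in $\nn f$ which decays exponentially in time. Neither formula allows the noise to depend on the law.

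Later work has mostly concerned equations without memory. Singular drifts are treated in \cite{HSW,W,HW2,Ren}, with noise independent of the law. Noise depending on the law but not on the state is handled by a decomposition of the noise in \cite{HW3}, and for the extrinsic derivative in \cite{MR}. For noise depending on both the state and the law, there are anticipating formulas \cite{Ban,CM} and derivative estimates \cite{HW1} under smoothness assumptions stronger than $C^1$. On the path space there is a real obstruction. The quadratic variation of a segment reveals the noise coefficient, and may even determine the initial segment \cite{Sch,HMS}, so that bounded measurable functions need not be smoothed at all.

We show that smoothing nevertheless takes place for H\"older functions, and we find its exact extent. The table lists the bounded test functions for which we prove Lions differentiability and a Bismut formula (Theorems \ref{main} and \ref{borel}). Here $\xi$ is the segment, $\mu$ is its law, and $C^\alpha$ refers to the uniform norm.
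\begin{center}
\begin{tabular}{llll}
noise & time & test function & can fail for\\ \hline
$\si(t,\xi,\mu)$ & $T>r_0$ & $f\in C^\alpha,\ \alpha>1/2$ & $\alpha=1/2$\\
$\si(t,\xi)$ & $T>nr_0$ & $f\in C^\alpha,\ \alpha>2^{-n}$ & $\alpha=2^{-n},\ T<(n+1)r_0$\\
$\si(t,\xi,\mu)$ & $T>0$ & $F(\xi(0)),\ F\in C^\alpha,\ \alpha>0$ & measurable $F$\\
$\si(t,\xi(0))$ & $T>r_0$ & measurable $f$ &
\end{tabular}
\end{center}
Thus, for path dependent noise, each period of memory halves the critical exponent. The third line includes McKean--Vlasov SDEs without memory whose noise depends on both the state and the law. The last line removes the restriction of \cite[Remark 6.1]{BRW}. In addition, Theorem \ref{asym} replaces the factor $\e^{-\delta T}$ in the asymptotic formula by $\exp(-\e^{\delta T})$, for any $\delta<(\log2)/r_0$, without the smallness condition imposed in \cite{BRW} for $p\in[2,4]$. Degenerate noise and singular drifts are not considered here.

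The damped linearized equation that we use comes from \cite{KS,BRW}, and goes back to the coupling in \cite{HMS}. There the damping is constant. We square it after each period of memory, which keeps the size of the weight essentially unchanged while the remainder decreases at a quadratic rate. A growing weight is then balanced against a shrinking remainder, a device known from the study of densities \cite{FP,BC}. The H\"older counterexamples make the reconstruction argument of \cite{Sch} quantitative, by iterating a two-scale statistic of the kind used to estimate the volatility of volatility \cite{Vet}.

\medskip
Fix $r_0>0$ and $p\in(1,\infty)$, and put $p^*=p/(p-1)$. Let $\C=C([-r_0,0];\R^d)$ carry the uniform norm $\|\cdot\|$, and write $X_t(\theta)=X(t+\theta)$, $\theta\in[-r_0,0]$, for the segments of a path $X$. Let $\PP_p$ be the space of probability measures on $\C$ with finite $p$-th moment, with the Wasserstein distance $\W_p$. We study
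\begin{equation}\label{E}
\d X(t)=b(t,X_t,\L_{X_t})\,\d t+\si(t,X_t,\L_{X_t})\,\d W(t),\qquad X_0=\zeta,
\end{equation}
where $\L$ denotes the law, $b$ is $\R^d$-valued, $\si$ is $\R^d\otimes\R^m$-valued, and $W$ is an $m$-dimensional Brownian motion on a complete filtered space $(\Omega,\F,(\F_t),\P)$. We take $\F_0$ atomless and $\F$ countably generated up to null sets. Let $\LL=L^p(\Omega\to\C,\P)$, with norm $\|\cdot\|_p$, and let $\LL_0$ consist of its $\F_0$-measurable elements. The lift of $b$ is $b(t,\xi,Y):=b(t,\xi,\L_Y)$, $Y\in\LL$, and likewise for $\si$.

\paragraph{(H)} The coefficients are measurable and bounded on bounded sets, and the following hold.
\begin{enumerate}
\item[$(H_1)$] For each $t$, the lifts of $b$ and $\si$ are continuously Fr\'echet differentiable on $\C\times\LL$. Their derivatives in $\xi$ and $Y$ are denoted by $\nn$ and $\partial$.
\item[$(H_2)$] For each $T>0$ there are a constant $K$ and an increasing function $K_1$ such that, on $[0,T]\times\C\times\LL$ and for all $z\in\C$,
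\begin{gather*}
\<z(0),\nn_zb\>\le K\|z\|^2,\qquad \|\nn\si\|+\|\partial b\|+\|\partial\si\|\le K,\\
\|\nn b(t,\xi,Y)\|\le K_1(\|Y\|_p)(1+\|\xi\|^{p-1}).
\end{gather*}
\item[$(H_3)$] $\hat\si:=\si^*(\si\si^*)^{-1}$ exists and is bounded on $[0,T]\times\C\times\PP_p$ for each $T>0$.
\end{enumerate}
For $p\ge2$, the bounds in $(H_2)$ follow from those in assumption {\bf(B)} of \cite{BRW}. Condition $(H_1)$ is $C^1$ regularity in Lions' sense. It includes the joint continuity of the derivatives, which is not listed in {\bf(B)} but is used in the proof of \cite[Lemma 5.2]{BRW}.

By Lemma \ref{wp} below, \eqref{E} has a unique solution $X^\zeta$ for $\zeta\in\LL_0$, and
$$P_Tf(\mu):=\E f(X_T^\zeta),\qquad \mu=\L_\zeta,\quad f\in\B_b(\C),$$
is well defined. As in \cite{BRW}, a function $u$ on $\PP_p$ is $L$-differentiable at $\mu$ if there is a bounded linear functional $\phi\mapsto D^L_\phi u(\mu)$ on $T_{\mu,p}:=L^p(\C\to\C,\mu)$ such that
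$$u(\mu\circ({\rm Id}+\phi)^{-1})=u(\mu)+D^L_\phi u(\mu)+{\rm o}(\|\phi\|_{T_{\mu,p}}).$$
For $\alpha\in(0,1]$, let $C_b^\alpha$ be the class of bounded functions on $\C$ with
$$[f]_\alpha:=\sup_{\xi\ne\xi'}\frac{|f(\xi)-f(\xi')|}{\|\xi-\xi'\|^\alpha}<\infty.$$
We write $\mathcal D$ for the class of bounded functions with a bounded continuous Fr\'echet derivative.

Section 2 contains estimates for linear equations and the well-posedness of \eqref{E}. In Section 3 we differentiate the solution in the initial value and in the noise. The Bismut formulas are proved in Section 4, the asymptotic formula in Section 5, and the optimality of the exponents in Section 6.

\section{Linear equations and well-posedness}

Fix $T>0$. Constants $C$ may change from line to line. We use the notation
$$\E_0=\E(\,\cdot\,|\F_0),\quad \|Y\|_{q|0}=(\E_0|Y|^q)^{1/q},\quad Z^*_t=\sup_{-r_0\le s\le t}|Z(s)|,\quad \ell(\eta)=\|\eta\|+\|\eta\|_p,$$
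where $|Y|$ means $\|Y\|$ for $\C$-valued $Y$. For $\eta\in\LL_0$, the variable $\ell(\eta)$ is $\F_0$-measurable with $L^p$-norm at most $2\|\eta\|_p$. For vector or operator valued processes, $g^j\rs0$ means that $\int_0^T|g^j(t)|^2\d t\to0$ in probability.

Call $(A,B)$ \emph{admissible} if $A(t):\C\to\R^d$ and $B(t):\C\to\R^d\otimes\R^m$ are random bounded linear maps such that $Az$ and $Bz$ are progressively measurable for each $z\in\C$, and
$$\<z(0),A(t)z\>\le K\|z\|^2,\qquad\|B(t)\|\le K,\qquad \sup_{t\le T}\|A(t)\|<\infty\quad\text{a.s.}$$
Let $\lambda\ge0$ be a bounded measurable function on $[0,T]$, and let $g,h$ be progressively measurable with square integrable paths. By localization, the equation
\begin{equation}\label{lin}
\d Z(t)=\{A(t)Z_t-\lambda(t)Z(t)+g(t)\}\d t+\{B(t)Z_t+h(t)\}\d W(t)
\end{equation}
has a unique solution for each $\F_0$-measurable initial segment. We call $(g,h)$ the forcing.

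\begin{lem}\label{basic}
$(1)$ For $q\ge2$ there is $C=C(q,K)$, independent of $\lambda$, such that for $0\le s\le t\le T$,
$$\E_0\sup_{u\in[s,t]}\|Z_u\|^q\le C\e^{C(t-s)}\,\E_0\Big(\|Z_s\|^q+\int_s^t(|g|^q+|h|^q)\,\d u\Big).$$
$(2)$ Let $Z^j$ and $\tilde Z^j$ solve \eqref{lin} with data $(A^j,B^j,g^j,h^j)$ and $(A,B,\tilde g^j,\tilde h^j)$ respectively, with the same $K$ and $\lambda$, and with $Z^j_0=\tilde Z^j_0$. Suppose that $(\tilde Z^j)^*_T$ is bounded in probability and that $A^j-A$, $B^j-B$, $g^j-\tilde g^j$, $h^j-\tilde h^j\rs0$. Then $(Z^j-\tilde Z^j)^*_T\to0$ in probability.
\end{lem}

\begin{proof}
(1) Put $\Theta(t)=\|Z_t\|+|g(t)|+|h(t)|$. It\^o's formula gives
\begin{equation}\label{ito}
\d|Z(t)|^q\le\{-q\lambda(t)|Z(t)|^q+C|Z(t)|^{q-2}\Theta(t)^2\}\d t+\d\mathcal N(t),
\end{equation}
where $\mathcal N$ is a local martingale with $\d\<\mathcal N\>\le C|Z|^{2q-2}\Theta^2\d t$. By the BDG and Young inequalities,
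\begin{equation}\label{bdg}
\E_0\sup_{u\in[s,t]}|Z(u)|^q\le2\E_0|Z(s)|^q+C\,\E_0\int_s^t|Z(u)|^{q-2}\Theta(u)^2\d u.
\end{equation}
The last integrand is at most $\Theta^q$. Gronwall's lemma, applied first up to the exit times of $\|Z_t\|$ from bounded sets, proves (1).

(2) The difference solves \eqref{lin} for $(A^j,B^j)$, with zero initial value and forcing
$$\big(g^j-\tilde g^j+(A^j-A)\tilde Z^j_t,\ h^j-\tilde h^j+(B^j-B)\tilde Z^j_t\big)\rs0.$$
Switch this forcing off when the time integral of its square reaches $\vv$. Then (1) gives $\P((Z^j-\tilde Z^j)^*_T>r)\le C\vv r^{-2}+{\rm o}(1)$ for all $\vv,r>0$.
\end{proof}

\begin{lem}\label{wp}
Under {\bf(H)}, for each $\zeta\in\LL_0$ equation \eqref{E} has a unique solution with $(X^\zeta)^*_T\in L^p$. Its law depends only on $\L_\zeta$, and for every $q\ge2$,
\begin{equation}\label{mom}
\|(X^\zeta)^*_T\|_{q|0}\le C(1+\ell(\zeta)),\qquad\|(X^\zeta-X^{\zeta'})^*_T\|_{q|0}\le C\ell(\zeta-\zeta').
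\end{equation}
\end{lem}

\begin{proof}
We may assume $q\ge p$. Given $y\in C([0,T];\LL)$, freeze the last argument of the lifted coefficients at $y_t$. They are then Lipschitz on bounded subsets of $\C$, so there is a unique local solution $X^{\zeta,y}$. It solves \eqref{lin} with $\lambda=0$,
$$A(t)=\int_0^1\nn b(t,\theta X_t^{\zeta,y},y_t)\,\d\theta,\qquad g(t)=b(t,0,y_t),$$
and the analogous $B,h$. In the same way, $X^{\zeta,y}-X^{\zeta',y'}$ solves \eqref{lin} with $|g|+|h|\le C\|y_t-y'_t\|_p$. Lemma \ref{basic}(1) excludes explosion and gives
\begin{align*}
\|(X^{\zeta,y})^*_t\|_{q|0}&\le C(1+\|\zeta\|)+C\Big(\int_0^t\|y_s\|_p^q\,\d s\Big)^{1/q},\\
\|(X^{\zeta,y}-X^{\zeta',y'})^*_t\|_{q|0}&\le C\|\zeta-\zeta'\|+C\Big(\int_0^t\|y_s-y'_s\|_p^q\,\d s\Big)^{1/q}.
\end{align*}
Take $L^p$-norms. It follows that some iterate of $y\mapsto(X_t^{\zeta,y})_{t\le T}$ is a contraction of $C([0,T];\LL)$, and its fixed point is the solution. Gronwall's lemma gives $\|X_t^\zeta\|_p\le C(1+\|\zeta\|_p)$ and $\|X^\zeta_t-X^{\zeta'}_t\|_p\le C\|\zeta-\zeta'\|_p$. Inserting these bounds above proves \eqref{mom}. Finally, the frozen equations are unique in law by the Yamada--Watanabe theorem. Hence the laws of the iterates started at $y=0$, and of their limit, depend only on $\L_\zeta$.
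\end{proof}

\section{The G\^ateaux and Malliavin derivatives}

The two propositions of this section are versions of \cite[Lemma 5.2 and Proposition 4.3]{BRW}. We prove them under {\bf(H)} for every $p>1$.

Fix $\zeta\in\LL_0$ and write $X=X^\zeta$, $\mu_t=\L_{X_t}$. Define
\begin{equation}\label{quad}
\begin{aligned}
A(t)&=\nn b(t,X_t,\mu_t),&\qquad\sA(t)&=\partial b(t,\xi,X_t)|_{\xi=X_t(\omega)},\\
B(t)&=\nn\si(t,X_t,\mu_t),&\sB(t)&=\partial\si(t,\xi,X_t)|_{\xi=X_t(\omega)}.
\end{aligned}
\end{equation}
The pair $(A,B)$ is admissible, and $\sA(t),\sB(t)$ are progressively measurable random linear maps on $\LL$ of norm at most $K$. Any quadruple with these properties is also called admissible. Square brackets denote the action on an element of $\LL$. In the notation of \cite{BRW},
$$\sA(t)[Y]=\big(\E\<D^Lb(t,\xi,\cdot)(\mu_t)(X_t),Y\>\big)\big|_{\xi=X_t}.$$
For an admissible quadruple and $\eta\in\LL_0$, the fixed point argument of Lemma \ref{wp} shows that
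\begin{equation}\label{v}
\d v(t)=\{A(t)v_t+\sA(t)[v_t]\}\d t+\{B(t)v_t+\sB(t)[v_t]\}\d W(t),\qquad v_0=\eta,
\end{equation}
has a unique solution. It is linear in $\eta$, and for $q\ge2$,
\begin{equation}\label{vb}
\|v^*_T\|_{q|0}\le C\ell(\eta),\qquad|\sA(t)[v_t]|+|\sB(t)[v_t]|\le C\|\eta\|_p,
\end{equation}
with $C=C(p,q,K,T)$. Unless stated otherwise, $v$ corresponds to \eqref{quad}.

\begin{prp}\label{gat}
Under {\bf(H)}, for $f\in\mathcal D$ and $\zeta,\eta\in\LL_0$,
$$\frac{\d}{\d\vv}\E f(X_T^{\zeta+\vv\eta})\Big|_{\vv=0}=\E\nn_{v_T}f(X_T).$$
\end{prp}

The proof rests on a stability lemma. Its uniformity in the initial value will later give $L$-differentiability.

\begin{lem}\label{stab}
Let $(A^j,B^j,\sA^j,\sB^j)$ and $(A,B,\sA,\sB)$ be admissible with the same $K$, and suppose that their difference $\rs0$. Let $(\eta_j)$ be bounded in $\LL_0$, and let $v^j$ and $\tilde v^j$ be the respective solutions of \eqref{v} starting at $\eta_j$. Then $(v^j-\tilde v^j)^*_T\to0$ in probability, and
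$$g^j:=\sA^j[v^j_t]-\sA[\tilde v^j_t]\rs0,\qquad h^j:=\sB^j[v^j_t]-\sB[\tilde v^j_t]\rs0.$$
\end{lem}

\begin{proof}
Put $q=p\vee2$ and $\varphi_j(t)=\E\int_0^t(|g^j|^q+|h^j|^q)\d s$. By \eqref{vb}, the $\varphi_j$ are uniformly bounded. Let $y^j$ solve \eqref{lin} for $(A^j,B^j,g^j,h^j)$, with $\lambda=0$ and $y^j_0=0$. Lemma \ref{basic}(1) gives
\begin{equation}\label{yj}
\E\big((y^j)^*_t\big)^q\le C\varphi_j(t).
\end{equation}
The processes $v^j-y^j$ and $\tilde v^j$ solve \eqref{lin} with the same forcing and the same initial value. By Lemma \ref{basic}(2), $x^j:=v^j-y^j-\tilde v^j$ satisfies $(x^j)^*_T\to0$ in probability. Moreover, $(x^j)^*_T$ is bounded in $L^p$. Since $p>1$, it follows that $\E[G\|x^j_t\|]\to0$ for every $G\in L^{p^*}$. Every functional in $\LL^*$ is dominated by $Y\mapsto\E[G\|Y\|]$ for some such $G$, so $x^j_t\to0$ weakly in $\LL$. In particular, $\sA(t)[x^j_t]\to0$ for each $(t,\omega)$. Now
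$$g^j=(\sA^j-\sA)[v^j_t]+\sA[x^j_t]+\sA[y^j_t].$$
The first two terms are uniformly bounded and tend to zero in $\d t\times\P$ measure. The third is at most $K\|y^j_t\|_p$. The same holds for $h^j$. Therefore $\varphi_j(t)\le{\rm o}(1)+C\int_0^t\varphi_j(s)\d s$ by \eqref{yj}, whence $\varphi_j(T)\to0$. Together with \eqref{yj}, this proves all the assertions.
\end{proof}

We record how the lemma is applied. If $\zeta_j\to\zeta$ in $\LL_0$, then $(X^{\zeta_j}-X)^*_T\to0$ in $L^p$ by \eqref{mom}. Passing to almost surely convergent subsequences, and using $(H_1)$, $(H_2)$ and dominated convergence in $t$, we obtain the following.
\begin{enumerate}
\item[$(\ast)$] The quadruple \eqref{quad} for $\zeta_j$ converges, in the sense of $\rs$, to that for $\zeta$. So does the quadruple obtained by averaging the derivatives over the points $X_t+\theta(X_t^{\zeta_j}-X_t)$, $\theta\in[0,1]$, in both arguments. The processes $\hat\si(t,X_t^{\zeta_j},\L_{X_t^{\zeta_j}})$ converge in the same sense.
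\end{enumerate}

\begin{proof}[Proof of Proposition \ref{gat}]
The quotient $v^\vv=(X^{\zeta+\vv\eta}-X)/\vv$ solves \eqref{v} for the averaged quadruple, which is admissible. By $(\ast)$ and Lemma \ref{stab}, $v^\vv_T\to v_T$ in probability. The convergence holds in $L^1$ by \eqref{vb}. Since $\nn f$ is bounded and continuous, the claim follows.
\end{proof}

For a progressively measurable $\R^d$-valued process $g$, set
$$\mathcal J(g)=\int_0^T\<\hat\si(t,X_t,\mu_t)g(t),\d W(t)\>.$$

\begin{prp}\label{ibp}
Assume {\bf(H)} and $\E(\E_0\int_0^T|g|^2\d t)^{1/2}<\infty$. Let $w$ solve
$$\d w(t)=\{A(t)w_t+g(t)\}\d t+B(t)w_t\,\d W(t),\qquad w_0=0.$$
Then $\E\nn_{w_T}f(X_T)=\E[f(X_T)\mathcal J(g)]$ for all $f\in\mathcal D$.
\end{prp}

\begin{proof}
Since $\E\|w_T\|+\E|\mathcal J(g)|\le C\,\E(\E_0\int_0^T|g|^2\d t)^{1/2}$, truncation reduces the proof to bounded $g$. Keeping $\mu_t$ fixed, let
$$\d X^\vv(t)=\{b(t,X^\vv_t,\mu_t)+\vv g(t)\}\d t+\si(t,X^\vv_t,\mu_t)\d W(t),\qquad X^\vv_0=\zeta.$$
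The quotient $(X^\vv-X)/\vv$ solves \eqref{lin} with averaged coefficients and forcing $(g,0)$. By Lemma \ref{basic}, it is bounded in $L^2$ and converges to $w$ in probability, uniformly in time. The process $u^\vv=\hat\si(t,X^\vv_t,\mu_t)g$ is bounded. Put
$$\mathcal E_\vv=\exp\Big(-\vv\int_0^T\<u^\vv,\d W\>-\frac{\vv^2}2\int_0^T|u^\vv|^2\d t\Big).$$
Girsanov's theorem and uniqueness in law for the frozen equation give $\E[\mathcal E_\vv f(X^\vv_T)]=\E f(X_T)$. That is,
$$\E[f(X^\vv_T)-f(X_T)]=\E[(1-\mathcal E_\vv)f(X^\vv_T)].$$
Divide by $\vv$ and use that $(1-\mathcal E_\vv)/\vv\to\mathcal J(g)$ in $L^2$.
\end{proof}

\section{Bismut formula for the $L$-derivative}

We first reduce the problem to estimates for $f\in\mathcal D$, and then construct the weights. In every formula for $D^L_\phi P_Tf(\mu)$, it is understood that $\L_\zeta=\mu$ and $\eta=\phi(\zeta)$. Thus $\|\eta\|_p=\|\phi\|_{T_{\mu,p}}$.

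\subsection{A general result}

A \emph{regular weight} is a family of random variables $M(\zeta,\eta)$, $\zeta,\eta\in\LL_0$, linear in $\eta$, with the following property. Whenever $\zeta_j\to\zeta$ and $(\eta_j)$ is bounded in $\LL_0$, the sequence $M(\zeta_j,\eta_j)$ is uniformly integrable, and $M(\zeta_j,\eta_j)-M(\zeta,\eta_j)\to0$ in probability. In particular, $\E|M(\zeta,\eta)|\le C\|\eta\|_p$ locally uniformly in $\zeta$.

\begin{thm}\label{gen}
Assume {\bf(H)}.
\begin{enumerate}
\item[$(1)$] Let $0<\kappa<\beta$. Let $M_R$, $R\ge1$, be regular weights such that, for all $\zeta,\eta\in\LL_0$ and $f\in\mathcal D$,
\begin{equation}\label{hyp}
\begin{gathered}
\E|M_R|\le CR^\kappa\|\eta\|_p,\\
|\E\nn_{v_T}f(X_T)-\E[f(X_T)M_R]|\le CR^{\kappa-\beta}[f]_1\|\eta\|_p.
\end{gathered}
\end{equation}
Then, for $\alpha\in(\kappa/\beta,1]$ and $f\in C_b^\alpha$, the function $P_Tf$ is $L$-differentiable, and
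\begin{gather*}
|D^L_\phi P_Tf(\mu)-\E[f(X_T)M_R]|\le CR^{\kappa-\alpha\beta}[f]_\alpha\|\phi\|_{T_{\mu,p}},\\
|P_Tf(\mu)-P_Tf(\nu)|\le C[f]_\alpha\W_p(\mu,\nu).
\end{gather*}
This remains true if both the hypothesis and the conclusion are restricted to functions of $\xi(0)$.
\item[$(2)$] Let $M$ be a regular weight with $\E\nn_{v_T}f(X_T)=\E[f(X_T)M]$ for all $\zeta,\eta\in\LL_0$ and $f\in\mathcal D$. Then, for every $f\in\B_b(\C)$, the function $P_Tf$ is $L$-differentiable and $D^L_\phi P_Tf(\mu)=\E[f(X_T)M]$.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to find a norm continuous map $\Lambda_f:\LL_0\to\LL_0^*$ such that
\begin{equation}\label{ftc}
\E f(X_T^{\zeta+\eta})-\E f(X_T^\zeta)=\int_0^1\Lambda_f(\zeta+s\eta)\eta\,\d s.
\end{equation}
Indeed, $\zeta\mapsto\E f(X^\zeta_T)$ is then continuously Fr\'echet differentiable, and the choice $\eta=\phi(\zeta)$ gives $L$-differentiability with $D^L_\phi P_Tf(\mu)=\Lambda_f(\zeta)\eta$. For $f\in\mathcal D$, Proposition \ref{gat} and \eqref{mom} give \eqref{ftc} with $\Lambda_f(\zeta)\eta=\E\nn_{v_T}f(X_T)$. Continuity will come from the following fact.
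\begin{enumerate}
\item[$(\ast\ast)$] If $M$ is regular, $f$ is bounded, and $\zeta\mapsto f(X^\zeta_T)$ is continuous in probability, then $\zeta\mapsto\E[f(X^\zeta_T)M(\zeta,\cdot)]\in\LL_0^*$ is norm continuous.
\end{enumerate}
To see this, let $\zeta_j\to\zeta$ and $\|\eta_j\|_p\le1$. Then $f(X^{\zeta_j}_T)M(\zeta_j,\eta_j)-f(X^\zeta_T)M(\zeta,\eta_j)$ is uniformly integrable and tends to zero in probability.

(1) We use two approximations, both of which preserve the class of functions of $\xi(0)$. Let $\Pi_j$ be piecewise linear interpolation on the uniform partition of $[-r_0,0]$ into $j$ intervals. Let $\rho_j$ be a smooth probability density on the range of $\Pi_j$, supported in $\{\|y\|\le1/j\}$. For bounded continuous $f$, put
$$f_j(\xi)=\int f(\Pi_j\xi+y)\rho_j(y)\,\d y.$$
Then $f_j\in\mathcal D$, $f_j\to f$ pointwise, $\|f_j\|_\infty\le\|f\|_\infty$, and $[f_j]_\alpha\le[f]_\alpha$ for every $\alpha$, since $\|\Pi_j\|=1$. Next, for $f\in C_b^\alpha$ and $\vv>0$, the function
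$$f^\vv(\xi)=\inf_{\xi'\in\C}\{f(\xi')+[f]_\alpha\vv^{\alpha-1}\|\xi-\xi'\|\}$$
satisfies $[f^\vv]_1\le[f]_\alpha\vv^{\alpha-1}$ and $0\le f-f^\vv\le[f]_\alpha\vv^\alpha$.

Suppose that a finite signed measure $\vartheta$ satisfies $|\vartheta(f)|\le c\min\{\|f\|_\infty,\vv[f]_1\}$ on $\mathcal D$. The first approximation extends this bound to bounded continuous functions. Writing $f=f^\vv+(f-f^\vv)$, we get
\begin{equation}\label{int}
|\vartheta(f)|\le2c\,\vv^\alpha[f]_\alpha,\qquad f\in C_b^\alpha.
\end{equation}
By \eqref{hyp}, this applies to $\vartheta(f)=\E[f(X_T)(M_R-M_{R'})]$ for $R\le R'\le2R$, with $c=CR^\kappa\|\eta\|_p$ and $\vv=R^{-\beta}$. By \eqref{hyp} and \eqref{vb}, it also applies to $\vartheta(f)=\E[f(X_T)M_1]$, with $c=C\|\eta\|_p$ and $\vv=1$. Since $\kappa<\alpha\beta$, summation over dyadic scales shows that $\Lambda_f(\zeta)\eta:=\lim_{R\to\infty}\E[f(X_T)M_R]$ exists, and that
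\begin{equation}\label{unif}
\begin{gathered}
|\Lambda_f(\zeta)\eta-\E[f(X_T)M_R]|\le CR^{\kappa-\alpha\beta}[f]_\alpha\|\eta\|_p,\\
|\Lambda_f(\zeta)\eta|\le C[f]_\alpha\|\eta\|_p,
\end{gathered}
\end{equation}
uniformly in $\zeta$. Hence $\Lambda_f$ is norm continuous by $(\ast\ast)$. By \eqref{hyp}, $\Lambda_{f_j}(\zeta)\eta=\E\nn_{v_T}f_j(X_T)$, so \eqref{ftc} holds for $f_j$. The bounds \eqref{unif} hold for $f_j$ uniformly in $j$, so $\Lambda_{f_j}(\zeta)\eta\to\Lambda_f(\zeta)\eta$ boundedly. This proves \eqref{ftc} for $f$. For the $\W_p$ estimate, take $(\zeta,\zeta+\eta)$ to be an optimal coupling of $\mu$ and $\nu$.

(2) Put $\Lambda_f(\zeta)\eta=\E[f(X_T)M(\zeta,\eta)]$. The class $\mathcal D$ is an algebra generating the Borel $\sigma$-field, so the monotone class theorem extends \eqref{ftc} to $\B_b(\C)$. Consequently, $\zeta_j\to\zeta$ implies $\L_{X_T^{\zeta_j}}\to\L_{X_T^\zeta}$ in total variation. For $f\in\B_b(\C)$ and any bounded continuous $f'$, it follows that
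$$\limsup_{j\to\infty}\E|f(X_T^{\zeta_j})-f(X_T^\zeta)|\le2\,\E|f-f'|(X^\zeta_T).$$
The right side can be made arbitrarily small. (This step is the one used by Bachmann \cite{Bac} for the strong Feller property.) Thus $(\ast\ast)$ applies, and $\Lambda_f$ is norm continuous.
\end{proof}

We shall check uniform integrability as follows. If $\|M_j\|_{2|0}\le H_j$, where the $H_j$ are $\F_0$-measurable and uniformly integrable, then $(M_j)$ is uniformly integrable, because
\begin{equation}\label{ui}
\E[|M_j|1_E]\le\E[H_j1_{\{H_j>L\}}]+L\,\P(E)^{1/2},\qquad L>0,\ E\in\F.
\end{equation}

\subsection{Distribution-path dependent noise}

For a bounded measurable $\lambda:[0,T]\to[0,\infty)$, let $Z=Z^\lambda$ solve
\begin{equation}\label{Z}
\d Z(t)=\{A(t)Z_t-\lambda(t)Z(t)\}\d t+\{B(t)Z_t+\sB(t)[v_t]\}\d W(t),\qquad Z_0=\eta,
\end{equation}
and define
\begin{equation}\label{M}
M^\lambda(\zeta,\eta)=\int_0^T\big\<\hat\si(t,X_t,\mu_t)\{\lambda(t)Z^\lambda(t)+\sA(t)[v_t]\},\d W(t)\big\>.
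\end{equation}
The following is our main result.

\begin{thm}\label{main}
Assume {\bf(H)} for some $p>1$, and let $f\in C_b^\alpha$ with $\alpha\in(0,1]$. Consider any one of the following cases, in which $R\ge1$.
\begin{enumerate}
\item[\rm(a)] $T>r_0$ and $\varrho:=2\alpha-1>0$. Set $\lambda_R\equiv R^2$.
\item[\rm(b)] $\si=\si(t,\xi)$, $T>nr_0$ for an integer $n\ge1$, and $\varrho:=2^n\alpha-1>0$. Set $\lambda_R=R^{2^k}$ on $[\frac{k-1}nT,\frac knT)$, $1\le k\le n$.
\item[\rm(c)] $T>0$, $f$ depends only on $\xi(0)$, and $\varrho:=\alpha$. Set $\lambda_R(t)=(T-t+R^{-2})^{-1}$.
\end{enumerate}
Then $P_Tf$ is $L$-differentiable on $\PP_p$, and
\begin{equation}\label{BF}
D^L_\phi P_Tf(\mu)=\lim_{R\to\infty}\E\big[f(X_T^\zeta)M^{\lambda_R}(\zeta,\phi(\zeta))\big],\qquad\phi\in T_{\mu,p}.
\end{equation}
For every $\vv>0$, the error at level $R$ is at most $C_\vv R^{\vv-\varrho}[f]_\alpha\|\phi\|_{T_{\mu,p}}$. Moreover,
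$$|P_Tf(\mu)-P_Tf(\nu)|\le C[f]_\alpha\W_p(\mu,\nu),\qquad\mu,\nu\in\PP_p.$$
The constants do not depend on $f,\mu,\nu,\phi$ or $R$.
\end{thm}

The proof uses the next lemma, which compares the gain and the cost of damping over one interval longer than the memory.

\begin{lem}\label{block}
Let $q>2$, $\theta=1-2/q$ and $\tau>r_0$. Suppose that $Z$ solves \eqref{lin}, and that on $[s,s+\tau)$ we have $g=0$, $|h|\le\bar h$ and $\lambda(t)=\lambda$, for constants $\bar h\ge0$ and $\lambda\ge1$. Put $\rho=\|Z_s\|_{q|0}+\bar h$. Then, with $C=C(q,K,\tau,r_0)$,
$$\|Z_{s+\tau}\|_{q|0}\le C\lambda^{-\theta/2}\rho,\qquad\Big(\E_0\int_s^{s+\tau}\lambda^2|Z(t)|^2\d t\Big)^{1/2}\le C\lambda^{1/2}\rho.$$
\end{lem}

\begin{proof}
By Lemma \ref{basic}(1), $\E_0\Theta(t)^q\le C\rho^q$ on $[s,s+\tau)$. Integrating \eqref{ito} with exponent $2$ gives $2\lambda\E_0\int_s^{s+\tau}|Z|^2\d t\le C\rho^2$, which is the second estimate.

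For the first, Young's inequality gives $C|Z|^{q-2}\Theta^2\le\lambda|Z|^q+C'\lambda^{1-q/2}\Theta^q$. So \eqref{ito} implies
$$\E_0|Z(t)|^q\le\big(\e^{-\lambda(t-s)}+C\lambda^{-q/2}\big)\rho^q,\qquad t\in[s,s+\tau].$$
For $t\ge s':=s+\tau-r_0$, the right side is at most $C\lambda^{-q/2}\rho^q$, because $\tau>r_0$. For these $t$, H\"older's inequality yields $\E_0[|Z(t)|^{q-2}\Theta(t)^2]\le C\lambda^{1-q/2}\rho^q$. Now \eqref{bdg} on $[s',s+\tau]$ gives $\E_0\|Z_{s+\tau}\|^q\le C\lambda^{1-q/2}\rho^q$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify the assumptions of Theorem \ref{gen}(1) for $M_R=M^{\lambda_R}$.

\emph{Regularity.} Fix $\lambda$. By Lemma \ref{basic}(1) and \eqref{vb},
\begin{equation}\label{Zb}
\|Z^*_T\|_{2|0}\le C\ell(\eta),\qquad\text{with $C$ independent of $\lambda$ and $\zeta$}.
\end{equation}
Hence $\|M^\lambda\|_{2|0}\le C(1+\|\lambda\|_\infty)\ell(\eta)$. Since $p>1$, uniform integrability follows from \eqref{ui}.

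Let $\zeta_j\to\zeta$ and let $(\eta_j)$ be bounded. Mark the objects built from $(\zeta_j,\eta_j)$ by an index $j$, and those built from $(\zeta,\eta_j)$ by an index $j$ and a tilde. By $(\ast)$, Lemma \ref{stab} and Lemma \ref{basic}(2), $(Z^j-\tilde Z^j)^*_T\to0$ in probability. Thus $g:=\lambda Z+\sA[v_t]$ satisfies $g^j-\tilde g^j\rs0$, while $\sup_t|\tilde g^j(t)|$ is bounded in probability. Therefore
\begin{equation}\label{intg}
\hat\si^jg^j-\hat\si\tilde g^j=\hat\si^j(g^j-\tilde g^j)+(\hat\si^j-\hat\si)\tilde g^j\rs0,
\end{equation}
and the corresponding stochastic integrals tend to zero in probability. So $M^\lambda$ is regular.

\emph{Integration by parts.} By \eqref{v} and \eqref{Z}, the process $w=v-Z$ solves the equation of Proposition \ref{ibp} with this $g$. Hence
\begin{equation}\label{id}
\E\nn_{v_T}f(X_T)=\E[f(X_T)M^\lambda]+\E\nn_{Z_T}f(X_T),\qquad f\in\mathcal D.
\end{equation}
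Also, by $(H_3)$ and \eqref{vb},
\begin{equation}\label{cost}
\E|M^\lambda|\le C\|\eta\|_p+C\,\E\Big(\E_0\int_0^T\lambda(t)^2|Z(t)|^2\d t\Big)^{1/2}.
\end{equation}
It remains to estimate the last terms of \eqref{id} and \eqref{cost}. Fix $\vv\in(0,\varrho)$.

(a) Apply Lemma \ref{block} with $s=0$, $\tau=T$, $\bar h=C\|\eta\|_p$, and $q$ so large that $1-\theta\le\vv$. This gives $\E|M_R|\le CR\|\eta\|_p$ and $\E\|Z_T\|\le CR^{\vv-1}\|\eta\|_p$. Thus \eqref{hyp} holds with $\kappa=1+\vv$ and $\beta=2$.

(b) Here $\sB=0$. Let $\tau=T/n>r_0$, choose $q$ with $(1-\theta)2^n\le\vv$, and put $e_k=\|Z_{k\tau}\|_{q|0}$. Lemma \ref{block} with $\bar h=0$ gives $e_k\le CR^{-\theta2^{k-1}}e_{k-1}$. Since $e_0=\|\eta\|$,
$$e_k\le CR^{-\theta(2^k-1)}\|\eta\|\le CR^{1+\vv-2^k}\|\eta\|,\qquad0\le k\le n.$$
By the same lemma,
$$\Big(\E_0\int_{(k-1)\tau}^{k\tau}\lambda_R^2|Z|^2\d t\Big)^{1/2}\le CR^{2^{k-1}}e_{k-1}\le CR^{1+\vv}\|\eta\|.$$
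Thus \eqref{hyp} holds with $\kappa=1+\vv$ and $\beta=2^n$.

(c) Put $T'=T+R^{-2}$. Use \eqref{ito} with $q=2$ and the integrating factor $(T'-t)^{-2}$. By \eqref{vb} and \eqref{Zb},
$$\frac{\E_0|Z(t)|^2}{(T'-t)^2}\le\frac{\|\eta\|^2}{T'^2}+C\ell(\eta)^2\int_0^t\frac{\d s}{(T'-s)^2}\le\frac{C\ell(\eta)^2}{T'-t}.$$
Hence $\E|Z(T)|\le CR^{-1}\|\eta\|_p$ and $\E_0\int_0^T\lambda_R^2|Z|^2\d t\le C\ell(\eta)^2\log(1+TR^2)$. If $f\in\mathcal D$ depends only on $\xi(0)$, then $|\nn_{Z_T}f|\le[f]_1|Z(T)|$. Thus \eqref{hyp} holds for such functions with $\kappa=\vv$ and $\beta=1$.

In each case $\kappa-\alpha\beta=\vv-\varrho<0$, and Theorem \ref{gen}(1) finishes the proof.
\end{proof}

\paragraph{Remark 4.1} For constant $\lambda$ and $\sB=0$, identity \eqref{id} is the formula of \cite[Section 2.3]{KS} and \cite[Theorem 7.1(1)]{BRW}. The limit in \eqref{BF} cannot in general be replaced by one regular weight, since Theorem \ref{gen}(2) would then contradict Theorem \ref{sharp} below.

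\subsection{Noise depending on the current state}

Let $\si=\si(t,\xi(0))$ and $T>r_0$. Then $B(t)z$ depends only on $z(0)$. Let $V$ solve $\d V(t)=B(t)V_t\,\d W(t)$ with $V_0=\eta$, and put
$$U(t)=\min\Big\{1,\frac{(T-r_0-t)^+}{T-r_0}\Big\}V(t),\qquad t\in[-r_0,T].$$

\begin{thm}\label{borel}
Assume {\bf(H)} for some $p>1$, with $\si=\si(t,\xi(0))$. For $T>r_0$ and every $f\in\B_b(\C)$, the function $P_Tf$ is $L$-differentiable on $\PP_p$, and
$$D^L_\phi P_Tf(\mu)=\E[f(X_T)\mathcal J(g)],\qquad g(t):=A(t)U_t+\sA(t)[v_t]+\frac{1_{[0,T-r_0)}(t)}{T-r_0}V(t).$$
Consequently, with $C$ increasing in $T$ and in the $p$-th moment of $\mu$,
$$|D^L_\phi P_Tf(\mu)|\le C\big(1+(T-r_0)^{-1/2}\big)\|f\|_\infty\|\phi\|_{T_{\mu,p}}.$$
If $p\ge2$ and $(H_2)$ holds with the exponent $(p-2)/2$ in place of $p-1$, as in \cite{BRW}, then $\|f\|_\infty$ may be replaced by $(P_Tf^2(\mu))^{1/2}$.
\end{thm}

\begin{proof}
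We have $U_0=\eta$, $U_T=0$ and
$$\d U(t)=-\frac{1_{[0,T-r_0)}(t)}{T-r_0}V(t)\,\d t+B(t)U_t\,\d W(t).$$
So $w=v-U$ solves the equation of Proposition \ref{ibp}, and $w_T=v_T$. By $(H_2)$, \eqref{mom}, \eqref{vb}, Lemma \ref{basic}(1) and the conditional Cauchy--Schwarz inequality,
\begin{equation}\label{gb}
\Big(\E_0\int_0^T|g|^2\d t\Big)^{1/2}\le C\big\{1+(T-r_0)^{-1/2}+\|\zeta\|^{p-1}\big\}\ell(\eta),
\end{equation}
where $C$ increases with $T$ and $\|\zeta\|_p$. The right side is integrable by H\"older's inequality. Hence $\E\nn_{v_T}f(X_T)=\E[f(X_T)\mathcal J(g)]$ for $f\in\mathcal D$.

We check that $\mathcal J(g)$ is regular. Let $\zeta_j\to\zeta$ and let $(\eta_j)$ be bounded. The variables $\|\zeta_j\|^p$ are uniformly integrable. By H\"older's inequality, so are $(1+\|\zeta_j\|^{p-1})\ell(\eta_j)$, and \eqref{ui} applies. In the notation of the preceding proof, Lemma \ref{basic}(2) gives $(V^j-\tilde V^j)^*_T\to0$ in probability. The variables $\sup_t\|A^j(t)\|$, $(\tilde V^j)^*_T$ and $\sup_t|\tilde g^j(t)|$ are bounded in probability. By $(\ast)$ and Lemma \ref{stab}, we get $g^j-\tilde g^j\rs0$, and then \eqref{intg}.

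Theorem \ref{gen}(2) now gives the formula, and \eqref{gb} gives the first estimate. Under the additional assumption, \eqref{gb} holds with $\|\zeta\|^{(p-2)/2}$ in place of $\|\zeta\|^{p-1}$. Then $\E\mathcal J(g)^2\le C(1+(T-r_0)^{-1})\|\eta\|_p^2$, which gives the second estimate.
\end{proof}

\section{Asymptotic Bismut formula for the $L$-derivative}

We now choose one damping function for all times. As in \cite{KS,BRW}, its total cost over $[0,\infty)$ is finite, but the remainder is much smaller.

\begin{thm}\label{asym}
Assume {\bf(H)} for some $p>1$, with $\si=\si(t,\xi)$ and with $K$ independent of $T$. Let $0<\delta<(\log2)/r_0$. Then there are a locally bounded step function $\lambda$ on $[0,\infty)$ and a constant $C$ such that
$$\E_0\int_0^\infty\lambda(t)^2|Z^\lambda(t)|^2\d t\le C\|\eta\|^2,$$
and, for all $T>r_0$, $f\in\mathcal D$, $\mu\in\PP_p$ and $\phi\in T_{\mu,p}$,
$$\big|D^L_\phi P_Tf(\mu)-\E[f(X_T)M^\lambda]\big|\le C\exp(-\e^{\delta T})\big\{P_T\|\nn f\|^{p^*}(\mu)\big\}^{1/p^*}\|\phi\|_{T_{\mu,p}}.$$
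\end{thm}

\begin{proof}
Choose $\tau>r_0$ and $\gamma$ with $\e^{\delta\tau}<\gamma<2$. Then choose $q\ge p$ with $\theta=1-2/q>\gamma-1$. Let $\lambda=\exp(2\gamma^k)$ on $[k\tau,(k+1)\tau)$, $k\ge0$, and put $e_k=\|Z_{k\tau}\|_{q|0}$. By Lemma \ref{block}, $e_{k+1}\le C_1\exp(-\theta\gamma^k)e_k$, with $C_1$ independent of $k$. So
$$e_k\le C_1^k\exp\Big(-\frac\theta{\gamma-1}(\gamma^k-1)\Big)\|\eta\|,\qquad\text{and hence}\qquad\sum_{k\ge0}\exp(\gamma^k)e_k\le C\|\eta\|.$$
The second estimate of Lemma \ref{block} now proves the first assertion.

For $T\in[k\tau,(k+1)\tau)$, Lemma \ref{basic}(1) gives $\|Z_T\|_{q|0}\le Ce_k\le C\exp(-\gamma^k)\|\eta\|$. Since $\gamma^k\ge\e^{\delta(k+1)\tau}$ for all large $k$, we obtain $\|Z_T\|_p\le C\exp(-\e^{\delta T})\|\eta\|_p$. By Theorem \ref{main}, $P_Tf$ is $L$-differentiable. The second assertion follows from Proposition \ref{gat}, \eqref{id} and H\"older's inequality.
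\end{proof}

\section{Optimality of the exponents}

In this section the equations are scalar and $b=0$. We identify $x\in\R$ with a constant path and write $\bar\mu=\int\xi(0)\mu(\d\xi)$. If $P_Tf$ is $L$-differentiable at $\delta_{x_0}$, then $x\mapsto P_Tf(\delta_x)$ is differentiable at $x_0$. Fix $a\in C_b^\infty(\R)$ with $a\ge\frac12$ and $a(y)=y$ on $[1,4]$. All the coefficients below satisfy {\bf(H)} for every $p>1$.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[$(1)$] Let $\si=\sqrt{a(\xi(-r_0))}$, $n\ge1$ and $nr_0<T<(n+1)r_0$. There is $f\in C_b^\alpha$ with $\alpha=2^{-n}$ such that $x\mapsto P_Tf(\delta_x)$ is not differentiable at $2$.
\item[$(2)$] Let $\si=\sqrt{a(\bar\mu)}$ and $T>r_0$. The same conclusion holds with $\alpha=1/2$.
\item[$(3)$] For each $T>0$ there are a coefficient $\si(t,\xi(0),\bar\mu)$ satisfying {\bf(H)} and a function $F\in\B_b(\R)$ such that $x\mapsto\E F(X^x(T))$ is not differentiable at $0$.
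\end{enumerate}
\end{thm}

For (1) and (2), we show that knowing $X^x_T$ to accuracy $N^{-2^n}$ determines $x$ to accuracy of order $N^{-1}$, with probability bounded away from zero.

\begin{lem}\label{est}
Consider case $(1)$, or case $(2)$ with $n:=1$. There are constants $c_0\in(0,1)$ and $C_0>0$, and continuous functions $S_N:\C\to\R$ for $N=4,8,12,\dots$, such that
$$\P\Big(|S_N(\xi)-x|\le\frac{C_0}N\ \text{ whenever }\|\xi-X^x_T\|\le N^{-2^n}\Big)\ge c_0,\qquad x\in[2,3].$$
\end{lem}

\begin{proof}
Write $X=X^x$. No constant below depends on $x$ or $N$.

\emph{Step 1: a chain of conditionally Gaussian paths.} In case (1), let $\tau=(n+1)r_0-T\in(0,r_0)$ and
$$Y_k(t)=X(kr_0-\tau+\tau t),\quad t\in[0,1],\ 0\le k\le n;\qquad\G_k=\F_{kr_0-\tau},\quad k\ge1.$$
In case (2), $X=x+\sqrt x\,W$. There we take $\tau=r_0$, $Y_0\equiv x$, $Y_1(t)=X(T-r_0+r_0t)$ and $\G_1=\F_{T-r_0}$.

In both cases $Y_0\equiv x$, and $Y_n(t)=X_T(-r_0+\tau t)$. The path $Y_{k-1}$ is $\G_k$-measurable. Given $\G_k$, the increments of $Y_k$ are independent centered Gaussian variables, with variance density $\tau a(Y_{k-1}(t))$.

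Let $G_k=\{1\le X(t)\le4\text{ for all }t\le kr_0\}$. These events decrease, $G_0=\Omega$, $G_{k-1}\in\G_k$, and $a(Y_{k-1})=Y_{k-1}$ on $G_{k-1}$. The process $X-x$ is a time-changed Brownian motion whose clock has speed at most $\|a\|_\infty$. Hence $\P(G_{n-1})\ge2c_0$ for some $c_0>0$.

\emph{Step 2: the statistic.} For $1\le k\le n+1$, let $\I_k$ be the partition of $[0,1]$ into $m_k=N^{2^k}$ equal intervals. Since $m_{k+1}=m_k^2$, each $I\in\I_k$ with $k\le n$ contains $m_k$ intervals of $\I_{k+1}$. Number them from left to right, and let $I^0$ and $I^1$ be the families with even and odd numbers. For such a subinterval $J$, put $s_J=-1$ if it lies in the left half of $I$, and $s_J=1$ otherwise.

We define absolutely continuous probability measures $\pi_I$ on the intervals $I$ by downward induction on $k$. For $I\in\I_{n+1}$, let $\pi_I$ be uniform. For $I\in\I_k$, $k\le n$, and $i=0,1$, set
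\begin{gather*}
\nu_I^i=\frac4{m_k}\sum_{J\in I^i}s_J\pi_J,\qquad\psi_I^i(t)=-\nu_I^i([0,t]),\\
\gamma_I=m_k\int_0^1\psi_I^0\psi_I^1\,\d t,\qquad\pi_I(\d t)=\frac{m_k}{\gamma_I}\psi_I^0(t)\psi_I^1(t)\,\d t.
\end{gather*}
The function $\psi_I^i$ vanishes outside $I$, increases to $1$ on the left half of $I$, and decreases to $0$ on the right half. Since $8$ divides $m_k$, it is at least $\frac12$ on the middle half. So $\gamma_I\in[\frac18,1]$.

For $u\in\R^{\I_{k+1}}$, define $\Phi_k(u)\in\R^{\I_k}$ by
$$L_I^i(u)=\frac4{\sqrt{m_k}}\sum_{J\in I^i}s_Ju_J,\qquad\Phi_k(u)_I=\frac{L_I^0(u)L_I^1(u)}{\tau\gamma_I}.$$
For $y\in C([0,1])$ and $0\le k\le n$, put
$$Q^{k,k+1}(y)=(\pi_J(y))_{J\in\I_{k+1}},\qquad Q^{k,j}(y)=\Phi_j(Q^{k,j+1}(y)),\quad1\le j\le k.$$
Let $S^k(y)$ be the average of the $m_1=N^2$ coordinates of $Q^{k,1}(y)$. In particular, $S^0(Y_0)=x$. Our statistic is $S_N(\xi)=S^n(\xi(-r_0+\tau\,\cdot))$. We abbreviate $u^{k,j}=Q^{k,j}(Y_k)$.

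\emph{Step 3: conditional means.} We claim that, for $1\le j\le k\le n$, the coordinates of $u^{k,j}$ are conditionally independent given $\G_k$, and
\begin{equation}\label{mean}
\E(u^{k,j}|\G_k)=u^{k-1,j}\quad\text{on }G_{k-1}.
\end{equation}
For $I\in\I_k$, integration by parts gives
\begin{equation}\label{gauss}
L_I^i(u^{k,k+1})=\sqrt{m_k}\,\nu_I^i(Y_k)=\sqrt{m_k}\int_I\psi_I^i\,\d Y_k.
\end{equation}
So the coordinates of $u^{k,k}$ depend on increments over disjoint intervals, and
$$\E(u^{k,k}_I|\G_k)=\frac{m_k}{\gamma_I}\int_I\psi_I^0\psi_I^1\,a(Y_{k-1})\,\d t=\pi_I(a(Y_{k-1})).$$
This proves the claim for $j=k$. The linear forms $L_I^i$, with $I\in\I_j$ and $i=0,1$, involve pairwise disjoint sets of coordinates. Hence, on vectors with conditionally independent coordinates, $\Phi_j$ preserves that independence and commutes with conditional expectation. The claim follows by downward induction on $j$.

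\emph{Step 4: moments.} For all $q\ge2$, $1\le j\le k\le n$ and $I\in\I_j$,
\begin{equation}\label{bound}
\|1_{G_{k-1}}L_I^i(u^{k,j+1})\|_{L^q}+\|1_{G_{k-1}}u_I^{k,j}\|_{L^q}\le C_q.
\end{equation}
We prove this for all $q$ at once, by induction upward in $k$ and, for fixed $k$, downward in $j$. By the Cauchy--Schwarz inequality, it suffices to bound the first term. For $j=k$, the variable \eqref{gauss} is conditionally centered Gaussian with variance at most $\tau\|a\|_\infty$. For $j<k$, write
$$L_I^i(u^{k,j+1})=L_I^i(u^{k-1,j+1})+\frac4{\sqrt{m_j}}\sum_{J\in I^i}s_J\big(u_J^{k,j+1}-u_J^{k-1,j+1}\big).$$
The first term is controlled by the induction hypothesis, since $G_{k-1}\subset G_{k-2}$. After multiplication by $1_{G_{k-1}}$, the $m_j/2$ summands are martingale differences by Step 3, and they are bounded in $L^q$ by \eqref{mean} and the induction hypothesis. Burkholder's inequality bounds the $L^q$-norm of their sum by $C_q\sqrt{m_j}$. This proves \eqref{bound}.

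On $G_{k-1}$, the difference $S^k(Y_k)-S^{k-1}(Y_{k-1})$ is an average of $N^2$ conditionally independent centered variables. By \eqref{bound}, its $L^2$-norm on this event is at most $C/N$. Summing over $k$ gives
\begin{equation}\label{acc}
\E\big[1_{G_{n-1}}|S^n(Y_n)-x|\big]\le C/N.
\end{equation}

\emph{Step 5: perturbations.} For $I\in\I_j$, let
$$D_I=\sup\big\{|Q_I^{n,j}(y)-u_I^{n,j}|:\ \|y-Y_n\|_\infty\le N^{-2^n}\big\}.$$
We claim that $\|1_{G_{n-1}}D_I\|_{L^q}\le C_qm_j^{-1/2}$ for all $q\ge2$. For $j=n+1$, this holds because $\pi_I$ is a probability measure and $m_{n+1}^{-1/2}=N^{-2^n}$. Suppose that it holds for $j+1$. For $I\in\I_j$, put $H_I=4m_j^{-1/2}\sum_{J\in I^0\cup I^1}D_J$. Then
$$\|1_{G_{n-1}}H_I\|_{L^q}\le C_qm_j^{1/2}m_{j+1}^{-1/2}=C_qm_j^{-1/2},$$
and
$$D_I\le CH_I\big(|L_I^0(u^{n,j+1})|+|L_I^1(u^{n,j+1})|+H_I\big).$$
The claim for $j$ follows from \eqref{bound} and the Cauchy--Schwarz inequality. Taking $j=1$ and using \eqref{acc}, we arrive at
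$$\E\Big[1_{G_{n-1}}\sup_{\|\xi-X_T\|\le N^{-2^n}}|S_N(\xi)-x|\Big]\le\frac CN.$$
Since $\P(G_{n-1})\ge2c_0$, Markov's inequality proves the lemma with $C_0=C/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) and (2). Fix an integer $L\ge2/c_0$. For large $N$, the points $x_l=2+3C_0l/N$, $1\le l\le L$, lie in $[2,3]$. The sets $O_l=\{|S_N-x_l|\le C_0/N\}$ are disjoint. So the functions
$$\chi_l(\xi)=\min\{1,N^{2^n}{\rm dist}(\xi,\C\setminus O_l)\}$$
satisfy $\sum_l\chi_l\le1$, and $P_T\chi_l(\delta_2)\le c_0/2$ for some $l$. On the other hand, $P_T\chi_l(\delta_{x_l})\ge c_0$ by Lemma \ref{est}. For this $l$, set $f_N=\chi_l$, $\vv_N=x_l-2$ and $u_N(\vv)=P_Tf_N(\delta_{2+\vv})$. Then
$$0\le f_N\le1,\quad[f_N]_1\le N^{2^n},\quad0<\vv_N\le\frac{3C_0L}N,\quad u_N(\vv_N)-u_N(0)\ge\frac{c_0}2.$$
With $L'=4/c_0$, define
$$\Gamma_Nu=\frac{u(\vv_N)-u(0)}{\vv_N}-\frac{u(L'\vv_N)-u(0)}{L'\vv_N}.$$
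We have $\Gamma_Nu_N\ge c_0/(4\vv_N)\ge c_1N$ for a constant $c_1>0$, and $|\Gamma_Nu_{N'}|\le2/\vv_N$ for all $N'$. If $u$ is differentiable at $0$, then $\Gamma_Nu\to0$ as $N\to\infty$. By Theorem \ref{main}(a), this applies to each fixed $u_{N'}$. We can therefore choose $N_1,N_2,\dots$ inductively so that
$$\Big|\Gamma_{N_j}\sum_{i<j}\frac{u_{N_i}}{N_i}\Big|\le\frac{c_1}4,\qquad N_{j+1}\ge\max\Big\{2N_j,\frac{16}{c_1\vv_{N_j}}\Big\}.$$
Let $f=\sum_jf_{N_j}/N_j$ and $u(\vv)=P_Tf(\delta_{2+\vv})$. Then, for every $j$,
$$\Gamma_{N_j}u\ge c_1-\frac{c_1}4-\frac2{\vv_{N_j}}\cdot\frac2{N_{j+1}}\ge\frac{c_1}2.$$
So $u$ is not differentiable at $0$. Finally, let $r=\|\xi-\xi'\|>0$. Splitting the following sum at $N_j=r^{-2^{-n}}$ gives
$$|f(\xi)-f(\xi')|\le\sum_j\min\{N_j^{-1},N_j^{2^n-1}r\}\le4r^{2^{-n}}.$$
Hence $f\in C_b^\alpha$ with $\alpha=2^{-n}$.

(3) Let $\kappa(t)=2^k$ when $4^{-k}T<T-t\le4^{1-k}T$, $k\ge1$, and let $\kappa(t)=2$ for $t\ge T$. Put
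$$\si(t,\xi,\mu)=1+\kappa(t)^{-1}\sin(\kappa(t)\bar\mu)\cos(\kappa(t)\xi(0)).$$
Then $\frac12\le\si\le\frac32$ and $\|\nn\si\|,\|\partial\si\|\le1$, so {\bf(H)} holds. Since $\E X^x(t)=x$, the process $X^x$ solves an ordinary SDE whose diffusion coefficient is bounded, bounded away from zero, and Lipschitz in space uniformly in time. By the Bouleau--Hirsch theorem \cite[Theorem 2.3.1]{Nua}, the solution of such an equation has a density at each positive time. Let $\rho_x$ be the density of $X^x(T)$.

Suppose that $D(F):=\frac{\d}{\d x}\E F(X^x(T))|_{x=0}$ exists for every $F\in\B_b(\R)$. Then $j(\rho_{1/j}-\rho_0)$ is weakly Cauchy in $L^1(\R)$. This space is weakly sequentially complete, so $D(F)=\int F\rho\,\d y$ for some $\rho\in L^1(\R)$. By the Riemann--Lebesgue lemma, $D(\cos(\theta\,\cdot))\to0$ as $\theta\to\infty$.

However, for $\zeta=0$ and $\eta=1$ we have $X=W$ and $v(T)=1+\int_0^T\cos(\kappa(t)W(t))\,\d W(t)$. Proposition \ref{gat} and Gaussian integration by parts give
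$$D(\cos(\theta\,\cdot))=-\theta^2\int_0^T\e^{-\theta^2(T-t)/2}\,\E[\cos(\theta W(t))\cos(\kappa(t)W(t))]\,\d t.$$
The expectation equals $\frac12(\e^{-(\theta-\kappa(t))^2t/2}+\e^{-(\theta+\kappa(t))^2t/2})$. It is positive, and it is at least $\frac12$ when $\kappa(t)=\theta$. Taking $\theta=2^k$ and keeping only those times, we get
$$D(\cos(2^k\,\cdot))\le-(\e^{-T/2}-\e^{-2T})<0,\qquad k\ge1.$$
This is a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bac} S. Bachmann, On the strong Feller property of stochastic delay differential equations with singular drift, arXiv:1709.05648.
\bibitem{BC} V. Bally, L. Caramellino, Convergence and regularity of probability laws by using an interpolation method, Ann. Probab. 45 (2017).
\bibitem{Ban} D. Ba\~nos, The Bismut--Elworthy--Li formula for mean-field stochastic differential equations, arXiv:1510.06961.
\bibitem{BRW} J. Bao, P. Ren, F.-Y. Wang, Bismut formula for Lions derivative of distribution-path dependent SDEs, J. Differential Equations 282 (2021); arXiv:2004.14629.
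\bibitem{BWY} J. Bao, F.-Y. Wang, C. Yuan, Bismut formulae and applications for functional SPDEs, Bull. Sci. Math. 137 (2013).
\bibitem{Bis} J.-M. Bismut, Large Deviations and the Malliavin Calculus, Birkh\"auser, 1984.
\bibitem{CM} D. Crisan, E. McMurray, Smoothing properties of McKean--Vlasov SDEs, Probab. Theory Related Fields 171 (2018).
\bibitem{EL} K. D. Elworthy, X.-M. Li, Formulae for the derivatives of heat semigroups, J. Funct. Anal. 125 (1994).
\bibitem{FP} N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, Bernoulli 16 (2010).
\bibitem{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, Probab. Theory Related Fields 149 (2011).
\bibitem{HSW} X. Huang, Y. Song, F.-Y. Wang, Bismut formula for intrinsic/Lions derivatives of distribution dependent SDEs with singular coefficients, arXiv:2105.11116.
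\bibitem{HW1} X. Huang, F.-Y. Wang, Derivative estimates on distributions of McKean--Vlasov SDEs, arXiv:2006.16731.
\bibitem{HW2} X. Huang, F.-Y. Wang, Log-Harnack inequality and Bismut formula for McKean--Vlasov SDEs with singularities in all variables, arXiv:2207.11536.
\bibitem{HW3} X. Huang, F.-Y. Wang, Regularities and exponential ergodicity in entropy for SDEs driven by distribution dependent noise, arXiv:2209.14619.
\bibitem{KS} A. Kulik, M. Scheutzow, Well-posedness, stability, and sensitivities for stochastic delay equations: a generalized coupling approach, Ann. Probab. 48 (2020); arXiv:1808.06050.
\bibitem{MR} X. Ma, P. Ren, Extrinsic derivatives for SDEs and SPDEs with distribution dependent noise, arXiv:2602.10672.
\bibitem{Nua} D. Nualart, The Malliavin Calculus and Related Topics, 2nd ed., Springer, 2006.
\bibitem{Ren} P. Ren, Bismut formula for intrinsic derivative of DDSDEs with singular interactions, arXiv:2604.08899.
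\bibitem{RW} P. Ren, F.-Y. Wang, Bismut formula for Lions derivative of distribution dependent SDEs and applications, J. Differential Equations 267 (2019); arXiv:1809.06068.
\bibitem{Sch} M. Scheutzow, Exponential growth rates for stochastic delay differential equations, Stoch. Dyn. 5 (2005).
\bibitem{Vet} M. Vetter, Estimation of integrated volatility of volatility with applications to goodness-of-fit testing, arXiv:1206.5761.
\bibitem{W} F.-Y. Wang, Derivative formula for singular McKean--Vlasov SDEs, arXiv:2109.02030.
\end{thebibliography}
\end{document}
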